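\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[An elementary proof of bi-Lipschitz invariance]{An elementary proof of the bi-Lipschitz invariance of\\ planar $BV$- and $W^{1,1}$-extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that bi-Lipschitz maps preserve bounded planar $BV$- and $W^{1,1}$-extension domains. One argument, based on winding numbers and the coarea formula for smooth functions, covers both spaces.
\end{abstract}

\maketitle

\section{Introduction}

Given a domain $\Omega\subset\R^n$ and $1\le p\le\infty$, we write $W^{1,p}(\Omega)$ for the space of $L^p$-functions whose distributional gradient is in $L^p$. We write $BV(\Omega)$ for the space of integrable functions whose distributional gradient is a measure with finite total variation $\|Du\|(\Omega)$. The norms are
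\[
\|u\|_{W^{1,p}(\Omega)}:=\|u\|_{L^p(\Omega)}+\|\nabla u\|_{L^p(\Omega)},\qquad
\|u\|_{BV(\Omega)}:=\|u\|_{L^1(\Omega)}+\|Du\|(\Omega).
\]
If $X$ is one of these spaces, $\Omega$ is called an $X$-extension domain when there are a constant $C$ and a map $T\colon X(\Omega)\to X(\R^n)$, not necessarily linear, such that $Tu|_\Omega=u$ and $\|Tu\|_{X(\R^n)}\le C\|u\|_{X(\Omega)}$ for all $u$. By an $L$-bi-Lipschitz map $f\colon\Omega\to\Omega'$ we mean a surjection with
\[
L^{-1}|x-y|\le|f(x)-f(y)|\le L|x-y|\qquad\text{for all }x,y\in\Omega.
\]

Haj\l{}asz, Koskela and Tuominen \cite{HKT} showed that bi-Lipschitz maps preserve $W^{1,p}$-extension domains when $p>1$, and asked about $p=1$. Koskela, Miranda and Shanmugalingam \cite{KMS} settled the case of bounded simply connected planar domains, for both $BV$ and $W^{1,1}$. Garc\'ia-Bravo, Rajala and Zhu \cite{GBRZ} then removed the assumption of simple connectivity. Their main theorem and its corollary are the two cases of the following statement.

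\begin{theorem}\label{thm:main}
Let $X=BV$ or $X=W^{1,1}$. If $\Omega\subset\R^2$ is a bounded $X$-extension domain and $f\colon\Omega\to\Omega'\subset\R^2$ is bi-Lipschitz, then $\Omega'$ is an $X$-extension domain.
\end{theorem}

The proof in \cite{GBRZ} rests on five earlier results. The Burago--Maz'ya criterion \cite{BM} reduces the $BV$ case to sets of finite perimeter, whose boundaries split into Jordan curves by \cite{ACMM}. The components of $\R^2\setminus\overline\Omega$ are quasiconvex by \cite{KMS,GBR}. A theorem of V\"ais\"al\"a \cite{V} carries this property over to $\Omega'$, so that the curves can be rerouted outside $\Omega'$. Finally, the $W^{1,1}$ case is deduced from the characterization of $W^{1,1}$-extension domains by unrectifiability in \cite{GBR}.

In Section \ref{sec:proof} we prove Theorem \ref{thm:main} without using or reproving any of these five results. The only geometric information that we need about $\Omega$ is that there is a constant $c>1$ such that, for all $x\in\R^2$ and $r>0$,
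\begin{equation}\label{eq:LLC}
\text{any two points of }\Omega\setminus B(x,cr)\text{ can be joined by a path in }\Omega\setminus\overline B(x,r).
\end{equation}
This is one half of linear local connectivity, and a single test function proves it.

The plan is as follows. By approximation, it is enough to extend $U\circ f^{-1}$ from $\Omega'$ when $U$ is smooth in the plane. Take any Lipschitz extension $F$ of $f$. For each $q\notin\overline\Omega$, spread the mass $|\nabla U(q)|\,dq$ evenly over a disk centered at $F(q)$, with radius a fixed multiple of $\dist(q,\Omega)$. The total mass is preserved, however much the disks overlap. A winding number argument shows that every path from $f(a)$ to $f(b)$ collects enough mass to pay for $|U(a)-U(b)|$. The extension is then given by an explicit infimum over paths.

Several ingredients are adaptations of known ideas. Conditions like \eqref{eq:LLC} are familiar for Sobolev extension domains, see \cite{K}. The two compactness arguments below are standard, compare \cite[Lemmas 2.1 and 2.4]{KMS}. Detecting separation by a logarithm of $(z-a)/(z-b)$ goes back to Eilenberg \cite{E}. Treating one Jordan curve at a time follows \cite{GBRZ}, although our curves are just smooth level curves. The spreading of mass is a continuous form of the Whitney averaging used in \cite{J}. The infimum over paths is McShane's formula \cite{M}, in the form used for upper gradients \cite{HKST}. Apart from the basic properties of winding numbers and Kirszbraun's theorem, we quote only textbook facts of real analysis, for which see \cite{AFP,EG}.

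\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section, $X$, $\Omega$ and $f$ are as in Theorem \ref{thm:main}, and $L\ge1$ is the bi-Lipschitz constant of $f$. The letter $C$ denotes constants that depend only on these data. By Kirszbraun's theorem, $f$ and $f^{-1}$ have $L$-Lipschitz extensions $F,G\colon\R^2\to\R^2$. By continuity, $F$ maps $\overline\Omega$ bijectively onto $\overline{\Omega'}$, with inverse $G$. We put
\[
d_\Omega(q):=\dist(q,\Omega).
\]

We begin with the connectivity of $\Omega$.

\begin{lemma}\label{lem:LLC}
The domain $\Omega$ satisfies \eqref{eq:LLC} for some $c>1$.
\end{lemma}

\begin{proof}
For either choice of $X$, the extension map $T$ is bounded from $W^{1,1}(\Omega)$ to $BV(\R^2)$. Bounded sets of $BV(\R^2)$ are precompact in $L^1_{\rm loc}$, so $W^{1,1}(\Omega)$ embeds compactly in $L^1(\Omega)$. This gives the Poincar\'e inequality $\|u-u_\Omega\|_{L^1(\Omega)}\le C\|\nabla u\|_{L^1(\Omega)}$, where $u_\Omega$ is the mean of $u$. Indeed, otherwise a normalized sequence of counterexamples would subconverge to a constant with mean zero and norm one. Thus each $u\in W^{1,1}(\Omega)$ has an extension $U:=T(u-u_\Omega)+u_\Omega$ with
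\[
\|DU\|(\R^2)\le K\|\nabla u\|_{L^1(\Omega)},
\]
where $K$ does not depend on $u$.

Suppose that $R>3r$ and that two different components $A_0,A_1$ of $\Omega\setminus\overline B(x,r)$ both contain points outside $B(x,R)$. The set $\Omega\cap\partial A_j$ lies on $\partial B(x,r)$, and it is nonempty because $\Omega$ is connected. Hence $A_j$ contains a path $\alpha_j$ in the annulus $\{3r\le|z-x|\le R\}$ that joins its two boundary circles. Define
\[
u(z):=\min\{1,\,|z-x|/r-1\}\quad\text{for }z\in A_1,\qquad u(z):=0\quad\text{for }z\in\Omega\setminus A_1.
\]
This function is locally Lipschitz in $\Omega$, equals $j$ near $\alpha_j$, and satisfies $\|\nabla u\|_{L^1(\Omega)}\le3\pi r$. For small $\varepsilon$, the mollification $U_\varepsilon$ of its extension therefore takes both values $0$ and $1$ on each circle $\partial B(x,t)$ with $3r\le t\le R$. Integrating in polar coordinates, we get
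\[
R-3r\le\int_{\R^2}|\nabla U_\varepsilon|\le\|DU\|(\R^2)\le3\pi Kr.
\]
So \eqref{eq:LLC} holds with $c=3\pi K+4$.
\end{proof}

Next we identify $\R^2$ with $\mathbb C$ and write $\ind(\Gamma,z)$ for the winding number of a closed path $\Gamma$ about $z$. We use the same symbol for a path and its image, and denote concatenation and reversal of paths by $+$ and $-$. After composing $f$ with a reflection, we may assume that it preserves orientation. This means that
\begin{equation}\label{eq:orientation}
\ind(f\circ\Gamma,f(z))=\ind(\Gamma,z)
\end{equation}
whenever $\Gamma$ and $z\notin\Gamma$ lie in a disk contained in $\Omega$. For other closed paths, \eqref{eq:orientation} remains true up to a constant.

\begin{lemma}\label{lem:winding}
For a closed polygonal path $\Gamma$ in $\Omega$, the integer
\[
k(\Gamma):=\ind(f\circ\Gamma,f(z))-\ind(\Gamma,z)
\]
does not depend on $z\in\Omega\setminus\Gamma$.
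\end{lemma}

\begin{proof}
Denote the right-hand side by $k_\Gamma(z)$. It is additive in $\Gamma$ and locally constant in $z\in\Omega\setminus\Gamma$. Let $z_0\in\Omega$, and let $B\subset\Omega$ be a disk centered at $z_0$. By making a small detour at each passage through $z_0$, we write $\Gamma$ as the sum of a closed polygonal path $\Gamma_0$ in $\Omega\setminus\{z_0\}$ and finitely many closed polygonal paths in $B$. By \eqref{eq:orientation}, we have $k_\Gamma(z)=k_{\Gamma_0}(z)=k_{\Gamma_0}(z_0)$ for all $z\notin\Gamma$ close to $z_0$. Since $\Gamma$ is nowhere dense, $k_\Gamma$ extends to a locally constant function on the connected set $\Omega$.
\end{proof}

The next lemma is the heart of the proof. If a curve $\gamma$ separates $a$ from $b$, a path from $f(a)$ to $f(b)$ need not meet $F(\gamma)$. It does, however, have to come close to it.

\begin{lemma}\label{lem:key}
Let $a,b\in\Omega$, and let $\sigma$ be a path in $\R^2$ from $f(a)$ to $f(b)$. Let $\gamma$ be a closed path in $\R^2\setminus\{a,b\}$ with $\ind(\gamma,a)\ne\ind(\gamma,b)$. Then, with $M:=4cL^3$, there is a point $p\in\gamma$ such that
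\begin{equation}\label{eq:key}
\dist(F(p),\sigma)\le Md_\Omega(p)\qquad\text{and}\qquad d_\Omega(p)\le M\diam\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Omega_\sigma:=\Omega\setminus f^{-1}(\sigma)$ and $R:=L\diam\sigma$. For $z\in\Omega_\sigma$, let
\[
r_z:=\frac{\dist(f(z),\sigma)}{3cL^3},\qquad B_z:=B(z,r_z),\qquad 3B_z:=B(z,3r_z).
\]
Let also $B_\infty:=\R^2\setminus\overline B(a,2cR)$. We claim that
\[
h(z):=\frac{z-a}{z-b}\quad\text{has a continuous logarithm on}\quad O:=B_\infty\cup\bigcup_{z\in\Omega_\sigma}B_z.
\]
The lemma follows from this. Indeed, $\ind(h\circ\gamma,0)=\ind(\gamma,a)-\ind(\gamma,b)\ne0$, so there is a point $p\in\gamma\setminus O$. Then $d_\Omega(p)\le|p-a|\le2cR\le M\diam\sigma$. Moreover, every $z\in\Omega$ satisfies $\dist(f(z),\sigma)\le3cL^3|p-z|$, and hence
\[
\dist(F(p),\sigma)\le L|p-z|+3cL^3|p-z|\le M|p-z|.
\]
Taking the infimum over $z\in\Omega$ gives \eqref{eq:key}.

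To prove the claim, we first define a logarithm on $\Omega_\sigma$. For a polygonal path $\beta$ in $\Omega$ from $b$ to $a$, the function
\begin{equation}\label{eq:log}
\lambda_\beta(z):=\int_\beta\frac{d\zeta}{\zeta-z}-2\pi i\,\ind(f\circ\beta+\sigma,f(z))
\end{equation}
is a continuous logarithm of $h$ on $\Omega_\sigma\setminus\beta$. These open sets cover $\Omega_\sigma$, since a point does not disconnect a planar domain. By Lemma \ref{lem:winding}, we have $\lambda_\beta-\lambda_{\beta'}=-2\pi i\,k(\beta-\beta')$ wherever both functions are defined. Fix one such path $\beta_0$. As $k$ is additive,
\[
\lambda:=\lambda_\beta+2\pi i\,k(\beta-\beta_0)
\]
does not depend on $\beta$. It is therefore a continuous logarithm of $h$ on all of $\Omega_\sigma$.

We now use the freedom in the choice of $\beta$ to pass to the disks. Let $z\in\Omega_\sigma$. Since $f(a),f(b)\in\sigma$, both $a$ and $b$ lie outside $B(z,3cL^2r_z)$. By \eqref{eq:LLC}, we can choose $\beta$ to avoid $B(z,3L^2r_z)$. Then the closed path $f\circ\beta+\sigma$ avoids the disk $B(f(z),3Lr_z)$, and this disk contains $f(\Omega\cap3B_z)$. So the winding number in \eqref{eq:log} is constant on $\Omega\cap3B_z$, even if this set is disconnected. The integral in \eqref{eq:log} is a continuous logarithm of $h$ on all of $3B_z$. Hence $h$ has a continuous logarithm $\mu_z$ on $3B_z$ with
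\[
\mu_z=\lambda\quad\text{on }\Omega\cap3B_z.
\]
If $B_w$ meets $B_z$ and $r_w\le r_z$, then $B_w\subset3B_z$ and $\mu_w(w)=\lambda(w)=\mu_z(w)$. Thus $\mu_w=\mu_z$ on $B_w$, and the functions $\mu_z|_{B_z}$ agree on overlaps.

It remains to include $B_\infty$. The disk $\overline B(a,R)$ contains $f^{-1}(\sigma)$, and in particular $a$ and $b$. So $h$ has a continuous logarithm $\mu_\infty$ outside this disk, and $\lambda-\mu_\infty$ is defined and locally constant on $\Omega\setminus\overline B(a,R)$. By \eqref{eq:LLC}, it is constant on $\Omega\setminus B(a,cR)$. After adding a multiple of $2\pi i$ to $\mu_\infty$, we may assume that it vanishes there. Suppose that $B_z$ meets $B_\infty$. Since $r_z\le|z-a|/3$, we have $|z-a|>\frac32cR$, and so $B_z$ lies outside $B(a,cR)$. Therefore $\mu_z(z)=\lambda(z)=\mu_\infty(z)$, and $\mu_z=\mu_\infty$ on $B_z$. This proves the claim.
\end{proof}

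Applying Lemma \ref{lem:key} to level curves, we can transfer smooth functions from $\Omega$ to $\Omega'$.

\begin{lemma}\label{lem:transfer}
For every $U\in C_c^\infty(\R^2)$ there is $V\in W^{1,1}(\R^2)$ such that $V\circ f=U$ on $\Omega$ and $\|V\|_{W^{1,1}(\R^2)}\le C\|U\|_{W^{1,1}(\R^2)}$.
\end{lemma}

\begin{proof}
For $q\notin\overline\Omega$, let $\Delta_q:=B(F(q),4Md_\Omega(q))$. Define the Borel function $\rho:=\rho_1+\rho_2$ by
\[
\rho_1(y):=L\,|\nabla U(G(y))|\,\chi_{\overline{\Omega'}}(y),\qquad
\rho_2(y):=8M\int_{\R^2\setminus\overline\Omega}\frac{\chi_{\Delta_q}(y)}{d_\Omega(q)^2}\,|\nabla U(q)|\,dq.
\]
A change of variables for $\rho_1$ and Fubini's theorem for $\rho_2$ give
\begin{equation}\label{eq:mass}
\|\rho\|_{L^1(\R^2)}\le(L^3+128\pi M^3)\,\|\nabla U\|_{L^1(\R^2)}.
\end{equation}
We claim that for all $a,b\in\Omega$ and every polygonal path $\sigma$ in $\R^2$ from $f(a)$ to $f(b)$,
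\begin{equation}\label{eq:upper}
|U(a)-U(b)|\le\int_\sigma\rho\,ds.
\end{equation}

Let $S:=(U\circ G)(\sigma\cap\overline{\Omega'})\subset\R$. Along $\sigma$, the Lipschitz function $U\circ G$ has derivative at most $L|\nabla U|\circ G$ in absolute value. Hence the Lebesgue measure of $S$ satisfies
\begin{equation}\label{eq:rho1}
|S|\le\int_\sigma\rho_1\,ds.
\end{equation}
Put $w(q):=d_\Omega(q)^{-2}\int_\sigma\chi_{\Delta_q}\,ds$ for $q\notin\overline\Omega$, and $w:=0$ on $\overline\Omega$. By Fubini's theorem and the coarea formula,
\begin{equation}\label{eq:rho2}
\int_\sigma\rho_2\,ds=8M\int_{\R^2}w\,|\nabla U|\,dq=8M\int_\R\int_{\{U=t\}}w\,d\mathcal H^1\,dt.
\end{equation}
Almost every $t$ is a regular value of $U$, by Sard's theorem. So \eqref{eq:upper} follows from \eqref{eq:rho1} and \eqref{eq:rho2} once we show that
\begin{equation}\label{eq:level}
\int_{\{U=t\}}w\,d\mathcal H^1\ge\frac1{8M}
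\end{equation}
for every regular value $t\notin S$ strictly between $U(a)$ and $U(b)$.

Such a $t$ is nonzero, so $\{U=t\}$ consists of finitely many smooth Jordan curves. Orient them as the boundary of whichever of $\{U>t\}$ and $\{U<t\}$ is bounded. Their winding numbers add up to the characteristic function of that set. Hence one of the curves, say $\gamma$, has $\ind(\gamma,a)\ne\ind(\gamma,b)$. Let $p\in\gamma$ be given by Lemma \ref{lem:key}, and put $r:=d_\Omega(p)$. If $r=0$, then $F(p)\in\sigma\cap\overline{\Omega'}$ and $t=U(G(F(p)))\in S$, which we have excluded. Thus $r>0$. The disk $B(p,r)$ contains neither $a$ nor $b$, so it cannot contain $\gamma$. Therefore
\begin{equation}\label{eq:length}
\mathcal H^1(\gamma\cap B(p,r/2))\ge r/2.
\end{equation}
By \eqref{eq:key}, there is $y\in\sigma$ with $|y-F(p)|\le Mr$, and the part of $\sigma$ in $B(y,r)$ has length at least $\min\{r,\diam\sigma\}\ge r/M$. For $q\in B(p,r/2)$ we have $r/2\le d_\Omega(q)\le2r$ and
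\[
B(y,r)\subset B\bigl(F(q),(M+L/2+1)r\bigr)\subset B(F(q),2Mr)\subset\Delta_q.
\]
Consequently, $w\ge1/(4Mr)$ on $B(p,r/2)$. Together with \eqref{eq:length}, this proves \eqref{eq:level}, and hence \eqref{eq:upper}.

Now define, for $y\in\R^2$,
\[
V_0(y):=\min\left\{\max_{\R^2}U,\ \inf_{a,\sigma}\left(U(a)+\int_\sigma\rho\,ds\right)\right\},
\]
where the infimum is over all $a\in\Omega$ and all polygonal paths $\sigma$ from $f(a)$ to $y$, constant paths included. The function $V_0$ is bounded, and $V_0\circ f=U$ on $\Omega$ by \eqref{eq:upper}. Appending a segment to $\sigma$ shows that
\[
|V_0(y)-V_0(y')|\le\int_{[y,y']}\rho\,ds\qquad\text{for all }y,y'\in\R^2.
\]
Since $\rho$ is integrable, $V_0$ is absolutely continuous on almost every horizontal and vertical line, with $|\partial_jV_0|\le\rho$ almost everywhere on these lines. In particular, $V_0$ is measurable: it is the almost everywhere limit of the functions $V_0(\tau_m(y_1),y_2)$, where the step functions $\tau_m$ tend to the identity and select vertical lines on which $V_0$ is continuous. By the characterization of Sobolev functions through absolute continuity on lines, $V_0\in W^{1,1}_{\rm loc}(\R^2)$ and $|\nabla V_0|\le\sqrt2\,\rho$.

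Finally, fix a disk $B\supset\overline{\Omega'}$ and a function $\eta\in C_c^\infty(B)$ with $\eta=1$ on $\Omega'$. The Poincar\'e inequality in $B$ and \eqref{eq:mass} give
\[
\|V_0\|_{W^{1,1}(B)}\le C\bigl(\|V_0\|_{L^1(\Omega')}+\|\nabla V_0\|_{L^1(B)}\bigr)\le C\|U\|_{W^{1,1}(\R^2)}.
\]
Thus $V:=\eta V_0$ has the required properties.
\end{proof}

Only an approximation argument is left.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v\in X(\Omega')$. Then $v\circ f\in X(\Omega)$ and $\|v\circ f\|_{X(\Omega)}\le L^3\|v\|_{X(\Omega')}$. For smooth $v$ this is the chain rule and a change of variables, and the general case follows by smooth approximation in $\Omega'$. Put $U:=T(v\circ f)$, so that $\|U\|_{X(\R^2)}\le C\|v\|_{X(\Omega')}$. It suffices to find $V\in X(\R^2)$ with
\begin{equation}\label{eq:goal}
V=U\circ f^{-1}\ \text{ almost everywhere in }\Omega'\qquad\text{and}\qquad\|V\|_{X(\R^2)}\le C\|U\|_{X(\R^2)}.
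\end{equation}
Note that composition with $f^{-1}$ is continuous from $L^1(\Omega)$ to $L^1(\Omega')$.

If $X=BV$, cut off and mollify $U$ to obtain $U_j\in C_c^\infty(\R^2)$ with $U_j\to U$ in $L^1(\R^2)$ and $\|U_j\|_{W^{1,1}(\R^2)}\le2\|U\|_{BV(\R^2)}$. The corresponding functions $V_j$ from Lemma \ref{lem:transfer} are bounded in $BV(\R^2)$, so a subsequence converges in $L^1_{\rm loc}(\R^2)$. Its limit $V$ satisfies \eqref{eq:goal}, by the lower semicontinuity of the $BV$-norm.

If $X=W^{1,1}$, use density to write $U=\sum_jU_j$ with $U_j\in C_c^\infty(\R^2)$ and $\sum_j\|U_j\|_{W^{1,1}(\R^2)}\le2\|U\|_{W^{1,1}(\R^2)}$. With $V_j$ again given by Lemma \ref{lem:transfer}, the series $V:=\sum_jV_j$ converges in $W^{1,1}(\R^2)$ and satisfies \eqref{eq:goal}.
\end{proof}

\end{document}
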